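\documentclass[11pt,leqno]{amsart}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.3em}

\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\wS}{\widetilde S}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

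\title[Sharp Kov\'acs vanishing for threefolds]{Kov\'acs Vanishing for Threefolds: Imperfect Residue Fields and Sharp Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Kov\'acs vanishing for every excellent log canonical threefold pair of residue characteristic $p>7$, with no condition on the boundary or on the residue fields. For $p=7$ it holds away from the isolated points of the non-klt locus. For $p=5$ it holds at the non-isolated points of that locus, provided the threefold is $\Q$-factorial and the residue field is perfect. Each of the three bounds is optimal. Perfectness is necessary for $p=5$: we construct a plt threefold with imperfect residue field whose boundary is not normal.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Local vanishing theorems allow one to read off the cohomology of a singularity from a resolution. Over $\mathbb C$, klt singularities are rational, while log canonical ones need not be. Kov\'acs found the right substitute. Let $\pi\colon Y\to X$ be a log resolution of a log canonical pair $(X,\Delta)$, and let $B_\pi$ be the sum of the prime divisors on $Y$ of discrepancy $-1$. Its image is the non-klt locus $\Nklt(X,\Delta)$. \emph{Kov\'acs vanishing} is the statement
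\[
R^i\pi_*\cO_Y(-B_\pi)=0\qquad(i>0).
\]
Over $\mathbb C$ it is due to Kov\'acs \cite{Kov} for $\Q$-factorial $X$ and to Fujino \cite{Fuj} in general.

For threefolds of residue characteristic $p>5$, the dlt case is known by \cite{HW,ABL,BK,Bhu}. Building on \cite{Arv,AP,Kaw25}, Ajit and Bhutani \cite[Theorem~1.1]{AB} treated log canonical threefolds with perfect residue fields in two situations. In the first, $p>5$ and there is no zero-dimensional lc center. In the second, the coefficients lie in a DCC set $I\subseteq[\frac12,1]$ and $p$ exceeds an inexplicit constant $p_I$. Related results for $F$-pure threefolds are in \cite{Kaw26}.

We remove the conditions on the coefficients and on the residue fields, and we find the optimal bounds on $p$.

\begin{theorem}\label{thm:main}
Let $(X,\Delta)$ be an excellent log canonical threefold pair, and let $x\in X$ be a closed point of residue characteristic $p$. Assume one of the following.
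\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $p>7$.
\item $p=7$, and $x$ is not an isolated point of $\Nklt(X,\Delta)$.
\item $p=5$, $x$ lies in $\Nklt(X,\Delta)$ and is not isolated in it, $\kappa(x)$ is perfect, and $X$ is $\Q$-factorial.
\end{enumerate}
Then $R^i\pi_*\cO_Y(-B_\pi)_x=0$ for all $i>0$ and all proper log resolutions $\pi\colon Y\to X$.
\end{theorem}

Parts (a) and (b) contain both cases of \cite[Theorem~1.1]{AB}. They rest on the following statement over an arbitrary field.

\begin{theorem}\label{thm:surface}
Let $(S,\Delta)$ be a projective dlt surface pair over a field of characteristic $p>5$, with $K_S+\Delta\equiv0$. If $p=7$, assume $\floor\Delta\ne0$. Let $D$ be a Weil divisor such that $D-(K_S+\Theta)$ is ample for some $0\le\Theta\le\Delta$. Then $H^i(S,\cO_S(D))=0$ for $i>0$.
\end{theorem}

The hardest case is that of a $K$-trivial surface which is not geometrically normal. We also reduce to this case when $p$ divides the index of $K_S$, so imperfect fields enter even if the ground field is algebraically closed. Part (c) needs a different argument, because dlt threefolds in characteristic five need not be Cohen--Macaulay \cite{ABL,Tot}.

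As an application, the depth formula of Chou \cite{Chou} and \cite[Theorem~1.2]{AB} holds in the same generality as (a).

\begin{theorem}\label{thm:depth}
Let $(X,\Delta)$ be a local log canonical threefold pair with closed point $x$ of residue characteristic $p>7$. Suppose $\Nklt(X,\Delta)=\{x\}$. Then $H^2_x(X,\cO_X)\simeq H^1(B_\pi,\cO_{B_\pi})$ for every projective log resolution $\pi$.
\end{theorem}

Finally, we show that the hypotheses of Theorem~\ref{thm:main} are needed.

\begin{theorem}\label{thm:examples}
There are threefold pairs with $R^1\pi_*\cO_Y(-B_\pi)_x\ne0$ of each of the following kinds.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For each $p\le7$, a log canonical pair over $\overline{\mathbb F}_p$ with $\Nklt(X,\Delta)=\{x\}$. For $p=7$ one can take $\Delta=0$.
\item For each $p\le5$, a klt threefold over $\overline{\mathbb F}_p$ with $\Delta=0$.
\item For $p=5$, a $\Q$-factorial plt pair $(X,B)$ with $\kappa(x)$ imperfect, where $B$ is a prime Cartier divisor that is not normal at $x$.
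\end{enumerate}
\end{theorem}

Part (c) does not extend to $p=2$, by \cite{CT} and \cite[Proposition~5.1]{AB}. Nor does it extend to $p=3$: Kov\'acs vanishing makes $\cO_{\Nklt}=\pi_*\cO_{B_\pi}$ seminormal, and this fails in \cite[Theorem~3]{AP}. We do not know whether $\Q$-factoriality can be dropped in (c).

\section{Preliminaries}
\subsection{Conventions and resolutions}
A \emph{threefold} is a normal integral separated excellent Noetherian scheme with a dualizing complex, whose closed points have codimension three and positive residue characteristic. A \emph{surface over $k$} is normal, integral and projective. Boundaries have rational coefficients. Theorem~\ref{thm:main} follows for real boundaries too, since a suitable nearby rational boundary has the same $B_\pi$.

For a $\Q$-divisor $A$ we put $\cO(A)=\cO(\floor A)$. Thus $\cO(-A)$ consists of the functions $g$ with $\divi g\ge A$. A boundary is \emph{standard} if each coefficient is $1$ or $1-1/r$ with $r\in\Z_{>0}$. We call $A$ \emph{adapted} to it if the coefficient of $A$ lies in $\frac1r\Z$ along every prime divisor of boundary coefficient $1-1/r$, including $r=1$.

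We use freely the MMP and relative Kawamata--Viehweg vanishing for surfaces \cite{Tan18}, and abundance over arbitrary fields \cite{Tan20}. At a plt point of a curve $C$ on a surface, $\Diff_C(0)$ has coefficient $1-1/r$, and $r$ times any Weil divisor is Cartier there \cite[(3.36.1) and 10.9]{Kol13}. At a non-plt point the coefficient is at least one. For $p\ge5$, a regular projective curve of genus at most one is smooth over its field of constants \cite{PW}.

The complex $R\pi_*\cO_Y(-B_\pi)$ does not depend on $\pi$. More precisely, by \cite[(4.1)]{AB}, whose proof uses no hypothesis on residue fields,
\begin{equation}\label{eq:indep}
R\sigma_*\cO_W(-B_{\pi\sigma})\simeq\cO_Y(-B_\pi)
\end{equation}
for every projective morphism $\sigma\colon W\to Y$ of log resolutions.

Let $(V,\Delta_V)$ be a dlt threefold, $S$ a component of $\floor{\Delta_V}$, and $D$ a Weil divisor, moved so as not to contain $S$. Since $V$ is $\Q$-factorial in codimension two, $D|_S$ is defined on the normalization $S^\nu$. It is adapted to $\Diff_{S^\nu}(0)$, and there is an inclusion with cokernel of finite length \cite[proof of Lemma~2.1]{BK}
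\begin{equation}\label{eq:restrict}
\cO_V(D)/\cO_V(D-S)\subseteq\cO_{S^\nu}(D|_S).
\end{equation}
It is an equality if $\cO_V(D-S)$ is Cohen--Macaulay.

\subsection{Main tools}
\begin{theorem}[{\cite[Theorem~1.1, Corollaries~1.2 and~1.3]{Bhu}, \cite[Theorem~3.1]{BK}}]\label{thm:dlt}
Let $p>5$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item If $S$ is a klt surface over a field of characteristic $p$ and $-K_S$ is ample, then $H^1(S,\cO_S(-A))=0$ for every ample Weil divisor $A$.
\item Let $(V,\Delta_V)$ be a dlt threefold of residue characteristic $p$. Then $(V,0)$ and $(V,\floor{\Delta_V})$ are rational pairs, and the components of $\floor{\Delta_V}$ are normal. If $D$ is a Weil divisor and $D+\Delta'$ is $\Q$-Cartier for some $0\le\Delta'\le\Delta_V$, then $\cO_V(D)$ is Cohen--Macaulay.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorems~2 and~9]{Kol21}, \cite{KW}}]\label{thm:mmp}
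Let $(X,\Delta)$ be a local threefold pair. There are a projective log resolution $V_0\to X$ and an MMP of dlt pairs
\[
(V_0,\Delta_0)\dashrightarrow\cdots\dashrightarrow(V_m,\Delta_m)
\]
ending with a minimal model over $X$. Here $\Delta_i$ is the strict transform of $\Delta$ plus the reduced exceptional divisor. The exceptional primes on $V_m$ are $\Q$-Cartier, and $\Exc(V_m/X)$ is the support of an effective divisor $H$ with $-H$ ample over $X$.

If $X$ is $\Q$-factorial, so is each $V_i$. Each step is then the divisorial contraction or the flip of an extremal ray on which some exceptional prime is negative.
\end{theorem}

If $(X,\Delta)$ is log canonical, then $V_m\to X$ is crepant by the negativity lemma.

\begin{theorem}[{\cite[Theorem~1.2]{ST}, \cite{Das}}]\label{thm:Freg}
Let $S$ be a surface over an $F$-finite field $k$, and let $\Sigma$ be a standard boundary.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
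\item If $p>5$ and $(S,\Sigma)$ is klt, then it is strongly $F$-regular.
\item If $k$ is perfect and $(S,\Sigma)$ is dlt, then $(S,\Theta)$ is strongly $F$-regular along $\floor\Sigma$ whenever $0\le\Theta\le\Sigma$ and $\floor\Theta=0$.
\end{enumerate}
\end{theorem}

We write $T^+$ for the absolute integral closure of $T$.

\begin{theorem}[{\cite{Bha}, \cite[Corollary~3.7]{BMP}}]\label{thm:plus}
Let $T$ be integral and proper over an excellent local ring of positive residue characteristic, with closed fiber $F$. If $A$ is a big and semiample $\Q$-Cartier $\Q$-divisor, then $H^i_F(T^+,\cO(-A))=0$ for $i<\dim T$. In particular, $H^i_{\mathfrak m}(R^+)=0$ for $i<\dim R$ if $(R,\mathfrak m)$ is such a local domain.
\end{theorem}

\subsection{Tango functions}
Let $T$ be a normal projective curve or surface over an $F$-finite field, with function field $K$. Call $f\in K\setminus K^p$ a \emph{Tango function} for a $\Q$-divisor $A$ if
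\[
f\in\cO_T(-pA)_\xi+K^p\quad\text{for every codimension-one point }\xi .
\]
This property passes to the pushforward of $A$ under a birational morphism. The next lemma adapts constructions of Tango, Mukai and Ekedahl \cite{Tango,Muk,Eke}.

\begin{lemma}\label{lem:tango}
Let $A$ be big and $\Q$-Cartier, and let $\mathcal K(A)$ be the kernel of Frobenius $H^1(T,\cO(-A))\to H^1(T,\cO(-pA))$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item If $\dim T=2$, $A$ is ample and $H^1(T,\cO(-A))\neq0$, then $\mathcal K(p^eA)\ne0$ for some $e\ge0$.
\item A nonzero $\eta\in\mathcal K(A)$ gives a function $f$ that is Tango for $A$ and for its pullback to every birational model.
\item In \textnormal{(2)}, suppose $A$ is integral, and let $\varphi\colon T'\to T$ be the normalization in $K(f^{1/p})$. Then $K_{T'}+C\sim\varphi^*(K_T-(p-1)A)$ with $C\ge0$.
\item Let $f$ be Tango for $A$. If $(T,\ceil A-A)$ is strongly $F$-regular at $y$, then $f\in\cO(-pA)_y+K^p$. If this holds at every $y$, then $\mathcal K(A)\ne0$.
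\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Serre duality and Serre vanishing, $H^1(T,\cO(-p^eA))=0$ for $e\gg0$.

(2) Represent $\eta$ by a cocycle $g_{ij}$, and write $g_{ij}^p=f_i-f_j$ with $f_i\in\cO(-pA)$. The $f_i$ are not $p$-th powers because $\eta\ne0$. Take $f=f_1$.

(3) Over the regular locus, the equations $z_i^p=f_i$ define an integral hypersurface in the $\cO(-A)$-torsor glued by $z_i-z_j=g_{ij}$. By adjunction its dualizing sheaf is the pullback of $\cO(K_T+A-pA)$. Let $C$ be its conductor.

(4) Strong $F$-regularity splits $\cO(-A)\to F_*\cO(-pA)$ near $y$. The cokernel is therefore a reflexive subsheaf of $K/K^p$. It contains the class of $f$ in codimension one, hence at $y$. If this holds everywhere, $f$ gives a nonzero global section of the cokernel. Its coboundary is nonzero since $H^0(T,\cO(-pA))=0$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $C$ be a smooth projective curve over its field of constants, which is $F$-finite of characteristic $p\ge5$. Let $\Sigma$ be a standard boundary supported at separable points, with $\deg(K_C+\Sigma)\le0$. Suppose $A$ is adapted to $\Sigma$ and has a Tango function. Then either $\deg A\le0$, or $p=5$ and $\deg A\le\frac1{30}=-\deg(K_C+\Sigma)$.
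\end{lemma}
\begin{proof}
Assume $\deg A>0$. The condition $\mathcal K(A)\ne0$ survives field extension, so we may assume that the field is algebraically closed. Let $f$ be Tango for $A$. At a point $y$, let $a$ and $1-1/r$ be the coefficients of $A$ and $\Sigma$, allowing $r=\infty$. Then $\ord_y(df)=n-1$ with $n\ge pa$ and $p\nmid n$. If $r$ is finite and prime to $p$, then $n\ne pa$, so $n\ge pa+1/r$. Summing over $y$ gives
\[
p\deg A\le\deg(K_C+\Sigma)+\sum_{p\mid r_y<\infty}\frac1{r_y}.
\]
So some finite $r_y$ is divisible by $p$. Then $C=\PP^1$, and $\Sigma$ has at most two points, or has type $(2,2,r)$ or $(2,3,5)$. The right side is positive only in the last case, where $p=5$ and it equals $\frac16$.
\end{proof}

\section{Log Calabi--Yau surfaces}
\subsection{Reduction to the $K$-trivial case}
We push a Tango function down an MMP, as Kawakami does with differential forms in \cite{Kaw22}.

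\begin{proposition}\label{prop:reduce}
Let $S$ be a surface over an $F$-finite field of characteristic $p>5$. Let $E$ be reduced and $G\ge0$, with $K_S+E+G$ $\Q$-Cartier and numerically trivial. Let $A$ be an ample $\Q$-divisor that is integral outside $E$. If $H^1(S,\cO_S(-A))\ne0$, then $E=G=0$ and $S$ is klt.
\end{proposition}
\begin{proof}
Replace $A$ by $p^eA$ and take $f$ as in Lemma~\ref{lem:tango}(2). Let $\nu\colon(T,E_T)\to(S,E)$ be a dlt modification, so $E_T=\nu^{-1}_*E+\Exc\nu$ and $K_T+E_T$ is $\nu$-nef. Write $K_T+E_T+G_T=\nu^*(K_S+E+G)$. By the negativity lemma, $G_T\ge0$. We must show $E_T=G_T=0$.

If $G_T\ne0$, run a $(K_T+E_T)$-MMP. If $G_T=0\ne E_T$, run a $K_T$-MMP, which is crepant for $(T,E_T)$. Either way we reach a Mori fiber space $T'\to Z$ with $T'$ klt and $(T',E')$ lc. Moreover $-K_{T'}$ is ample and $-(K_{T'}+E')$ is nef over $Z$. The pushforward $A'$ of $\nu^*A$ is big and integral outside $E'$, and $f$ is Tango for it.

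If $Z$ is a curve, $E'$ has degree at most two on the generic fiber, and we contradict Lemma~\ref{lem:curve}. Suppose $Z$ is a point. The pairs $(T',(1-\frac1n)E')$ are klt, so $(T',\ceil{A'}-A')$ is strongly $F$-regular. Lemma~\ref{lem:tango}(4) gives $H^1(T',\cO(-\ceil{A'}))\ne0$. Since $\rho(T')=1$, the divisor $\ceil{A'}$ is ample. This contradicts Theorem~\ref{thm:dlt}(1).
\end{proof}

\subsection{Inseparable base change}
\begin{proposition}\label{prop:normal}
Let $k$ be separably closed and $F$-finite, of characteristic $p>7$. Let $S$ be a canonical surface with $H^0(\cO_S)=k$, $K_S\sim0$ and $\rho(S)=1$. Suppose $\mathcal K(A)\ne0$ for an ample Weil divisor $A$. Let $k'=k(\sigma)$ with $\sigma^p=s\in k\setminus k^p$. Then $S_{k'}$ is normal.
\end{proposition}
\begin{proof}
The scheme $S_{k'}$ is integral and Cohen--Macaulay. Suppose it is singular along the preimage of an integral curve $\Gamma\subset S$. Let $l$ be the field of constants of $\Gamma^\nu$ and put $d=[l:k]$. Then $\sigma\in l$, as otherwise $\cO_{S,\Gamma}\otimes k'$ would be a DVR. All finite extensions of $k$ have $p$-power degree.

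\smallskip\noindent\emph{Step 1. With degrees taken over $k$, we have}
\begin{equation}\label{eq:small}
\Gamma^2\le\tfrac{11}8\,d,\qquad A\cdot\Gamma\le\tfrac18\,d.
\end{equation}
Let $\varphi\colon S'\to S$ be the normalization of $S_{k'}$, and $\Gamma'$ the curve over $\Gamma$. The surface $S'$ is $\Q$-factorial with $\rho(S')=1$, and $-K_{S'}$ is linearly equivalent to the conductor. Choose $u\in\cO_{S,\Gamma}$ maximizing $m=\ord_\Gamma(s-u^p)\ge2$. Along $\Gamma$, the scheme $S_{k'}$ is given by $z^p=s-u^p$. Its conductor has multiplicity $(p-1)(m-1)$ if $p\nmid m$, and $(p-1)m/p$ if $p\mid m$. Thus $-K_{S'}-(p-1)\Gamma'$ is nef.

Take $0\ne\eta\in\mathcal K(A)$, with $g_{ij}$ and $f_i$ as in Lemma~\ref{lem:tango}. Proposition~\ref{prop:reduce} gives $H^1(S',\cO(-\varphi^*A))=0$. So $g_{ij}=z_i-z_j$ with $z_i\in\cO_{S'}(-\varphi^*A)$. The functions $z_i^p-f_i$ glue to a section of $\cO(-p\varphi^*A)$, hence vanish. So $S'$ is the cover in Lemma~\ref{lem:tango}(3), and $-K_{S'}-(p-1)\varphi^*A$ is nef as well.

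Let $l'$ be the field of constants of $\Gamma'^\nu$ and $d'=[l':k]$. Put $\beta=\Gamma'^2/d'$ and $\lambda=-K_{S'}\cdot\Gamma'/d'$, so $\lambda\ge(p-1)\beta>0$. Adjunction shows that $\Gamma'^\nu$ is a conic and $\lambda-\beta=2-\deg_{l'}\Diff(0)$. If the different has degree less than one, it is $(1-1/r)y$ for a rational point $y$ and some $r\ge1$. Then $r\Gamma'$ is Cartier, so $\beta\ge1/r$. In all cases $\lambda-\beta\le1+\beta$. Hence $\lambda\le(p-1)/(p-3)$, and
\[
\beta\le\frac1{p-3},\qquad\frac{\varphi^*A\cdot\Gamma'}{d'}\le\frac1{p-3}.
\]

If $\Gamma'\to\Gamma$ is birational, then $d'=d$ and $\varphi^*\Gamma=p\Gamma'$. So $\Gamma^2=p\beta d$, and \eqref{eq:small} follows from $p\ge11$. Otherwise this map has degree $p$ and $\varphi^*\Gamma=\Gamma'$. As $\deg K_{\Gamma^\nu}\le\Gamma^2$, the pullback of $K_{\Gamma^\nu}$ to $\Gamma'^\nu$ has degree at most $\beta<1$ over $l'$. Hence $\Gamma^\nu$ has genus at most one and is smooth over $l$. This forces $d'\le pd$, and \eqref{eq:small} follows from the projection formula.

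\smallskip\noindent\emph{Step 2. The curves on the minimal resolution $\wS$.}
From now on divide all intersection numbers by $d$. Let $Z=Z_0+\dots+Z_n$ be the reduced preimage of $\Gamma$, where $Z_0$ is the strict transform. Since $K_{\wS}\sim0$, the number $Z_0^2$ is an even integer. It is at least $-2$, with equality only if $Z_0\simeq\PP^1_l$. By \eqref{eq:small}, $Z_0^2\in\{-2,0\}$.

For $i>0$ we have $Z_i\simeq\PP^1_{l_i}$ and $Z_i^2=-2[l_i:k]/d$. If $Z_i$ meets $Z_0$ and $[l_i:k]\ne d$, then
\[
\Gamma^2\ge Z_0^2+\frac{(Z_0\cdot Z_i)^2}{-Z_i^2}\ge-2+\frac p2,
\]
contrary to \eqref{eq:small}. So $[l_i:k]=d$, and the first inequality gives $Z_0\cdot Z_i\le2$. By negative definiteness, $[l_i:k]=d$ for all $i$, and the curves over each singular point form an ADE diagram. Intersection numbers of distinct components are less than $p$, so the intersection points are rational over the constant fields of both curves. Therefore $l_i=l$ for all $i$, and $\sigma$ is a constant on the normalization of every component.

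Write $\Gamma^2=Z_0^2+\sum\gamma_y$, where $y$ runs over the singular points of $S$ on $\Gamma$. Here $\gamma_y=v^tC_y^{-1}v$, with $C_y$ the Cartan matrix and $v=(Z_0\cdot Z_i)_i$. We always have $\gamma_y\ge\frac12$. If $Z$ is not SNC over $y$, then $\gamma_y\ge2$.

\smallskip\noindent\emph{Step 3. Orders of contact.}
Lift $\sigma$ to $u\in\cO_{\wS,Z_i}$ and put $\mu_i=\min\{p,\ord_{Z_i}(s-u^p)\}\ge1$. This is independent of the lift. We have $\mu_i=1$ exactly when $\wS_{k'}$ is regular at the generic point of $Z_i$. In particular $\mu_0\ge2$. Put $N=\sum\mu_iZ_i$. We need two facts.
\begin{enumerate}[label=(\Roman*)]
\item If $\mu_i<p$ and $Z$ is SNC along $Z_i$, then $N\cdot Z_i\le0$.
\item If $F$ is effective and nef, $F^2=0$ and $F\cdot Z_i>0$, then $\mu_i=1$.
\end{enumerate}
For (I), near each point of $Z_i$ choose a function $u$ restricting to $\sigma$ on $Z$. Then $s-u^p$ lies in $\cO(-N)$, and it is well defined modulo $\cO(-pZ)\subseteq\cO(-N-Z_i)$. We get a nonzero global section of $\cO(-N)|_{Z_i}$. For (II), abundance for $(\wS,\varepsilon F)$ shows that $F$ defines a fibration. Its generic fiber has genus one, so it is smooth. Hence $\wS_{k'}$ is regular at the generic point of every horizontal curve.

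\smallskip\noindent\emph{Step 4. The case where $Z_0^2=-2$ and $Z$ is SNC.}
The dual graph of $Z$ is connected and not negative semidefinite, and its edges have multiplicity at most two. So it properly contains an extended Dynkin diagram as a full subgraph. Let $F=\sum n_iZ_i$ be the null vector of that diagram, with $1\le n_i\le6$. Choose $Z_a\not\subset F$ meeting some $Z_b\subset F$. By (II), $\mu_a=1$, and then (I) gives $\mu_b\le2$.

Let $c=\min\mu_i/n_i$ and $N'=N-cF\ge0$. If the minimum is attained at $i$ and $\mu_i<p$, then $N'\cdot Z_i\le0$ by (I), so $Z_i$ is disjoint from $N'$. This cannot hold for all minimizing $i$, since $F$ is connected and meets $Z_a$. So $c\ge p/6$. Now $N'\cdot Z_b\le0$ gives $2(\mu_b-cn_b)\ge1$. Thus $\mu_b\ge\frac p6+\frac12>2$, a contradiction.

\smallskip\noindent\emph{Step 5. The remaining cases.}
If $Z_0^2=0$, put $F=Z_0$. Every $\gamma_y$ is less than $2$, so $Z$ is SNC over every $y$.

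If $Z_0^2=-2$ and $Z$ is not SNC, then $\sum\gamma_y\le\frac{27}8$. So there is exactly one point $y_0$ over which $Z$ is not SNC. Over $y_0$, either $Z_0\cdot Z_a=2$ for some $a$, and we put $F=Z_0+Z_a$, or else $Z_0$ passes through some $Z_a\cap Z_b$, and we put $F=Z_0+Z_a+Z_b$.

In each case $F$ is nef and $F^2=0$. Let $Z_i$ be an exceptional curve that meets $Z_0$ and does not lie over $y_0$. Then $\mu_i=1$ by (II). Since $\mu_0\ge2$, (I) shows that $Z_i$ meets no other exceptional curve. So all singular points of $S$ on $\Gamma$, except possibly $y_0$, have type $A_1$.

Suppose $y_0$ has type $A_{r-1}$ with $r\ge5$. Then $\gamma_{y_0}\ge\min\{4-\frac4r,5-\frac9r\}=4-\frac4r$. Hence $r\le6$, and if $r=5$ there is no other singular point on $\Gamma$. For every other type, the discriminant group of $y_0$ has exponent at most four. So in all cases a single integer $m\le6$ kills the discriminant groups of all singular points on $\Gamma$. Then $mA\cdot\Gamma$ is a positive integer, and $A\cdot\Gamma\ge\frac16$. This contradicts \eqref{eq:small}.
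\end{proof}

\subsection{$K$-trivial surfaces}
\begin{proposition}\label{prop:Ktrivial}
Let $S$ be a klt surface with $K_S\equiv0$ over an $F$-finite field $k$ of characteristic $p>7$. Then $H^1(S,\cO_S(-A))=0$ for every ample Weil divisor $A$.
\end{proposition}
\begin{proof}
Suppose not.

\smallskip\noindent\emph{Step 1. We may assume that $S$ is canonical and $K_S\sim0$.}
By abundance, $rK_S=\divi g$ for some $r>0$, which may be divisible by $p$. Put
\[
W=\Spec_S\bigoplus_{i\in\Z}\cO_S(iK_S)u^i.
\]
Over the regular locus of $S$ this is a $\mathbb G_m$-torsor trivializing $K_S$, so $K_W\sim0$.

Locally on $S$, choose $c\ne0$ with $S[1/c]$ regular. Theorem~\ref{thm:Freg} gives $\psi\colon F^e_*\cO_S\to\cO_S$ with $\psi(c)=1$. Extend it to $W$ by sending $au^i$ to $\psi(a)u^{i/p^e}$ if $p^e\mid i$, and to zero otherwise. As $W[1/c]$ is regular, $W$ is strongly $F$-regular \cite[Theorem~3.3]{HH}, hence klt \cite[Theorem~3.3]{HaW}.

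The unit $s=u^r/g$ makes $W$ finite over $S\times\mathbb G_m$. The generic fiber of $W\to\mathbb G_m$ is therefore a canonical projective surface over $k(s)$ with trivial canonical divisor. The cohomology of the pullback of $-A$ to it contains $H^1(S,\cO_S(-A))\otimes k(s)$ as a summand. Replace $S$ by this surface, and $k$ by the separable closure of its field of constants.

\smallskip\noindent\emph{Step 2. We may assume $\rho(S)=1$.}
Replacing $A$ by $p^eA$, we have $\mathcal K(A)\ne0$. Contract negative curves until none is left. These contractions are crepant, and they preserve $\mathcal K(A)\ne0$ by Lemma~\ref{lem:tango}(2),(4). The cover $S'$ of Lemma~\ref{lem:tango}(3) is $\Q$-factorial, has no negative curves, and satisfies $-K_{S'}\sim(p-1)\varphi^*A+C$. So it is a Mori fiber space. The base is not a curve, since $-K_{S'}$ would have degree at least $p-1$ on a conic. Thus $\rho(S)=\rho(S')=1$.

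\smallskip\noindent\emph{Step 3. We may assume $k=\bar k$.}
Let $k'/k$ have degree $p$. The surface $S_{k'}$ is normal by Proposition~\ref{prop:normal}. It is klt, hence canonical, by Proposition~\ref{prop:reduce}. Iterating, we see that $S_{\bar k}$ is canonical.

\smallskip\noindent\emph{Step 4. The K3 lattice.}
The minimal resolution $\wS$ has $K_{\wS}\sim0$ and is dominated by the ruled surface $S'$. So it is a K3 surface whose second \'etale cohomology is spanned by divisors, that is, $\rho(\wS)=22$. The exceptional curves span a root lattice $R$ of rank $21$.

We claim $H^0(S,\cO_S(A))=0$. Otherwise take $A$ effective. Since $H^1(S,\cO_S)=0$, the cocycle in Lemma~\ref{lem:tango}(2) is $z_i-z_j$ with $z_i$ regular. Then $f_i-z_i^p$ is a constant, so $f\in K^p$, which is absurd. By Serre duality we conclude $\chi(\cO_S(A))\le-1$.

Choose a divisor $D$ on $\wS$ pushing forward to $A$ such that, on each irreducible summand of $R$, the weight $w=(D\cdot E_i)_i$ is zero or minuscule. Then $D$ is nef over $S$, so
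\[
-1\ge\chi(\cO_S(A))\ge\chi(\cO_{\wS}(D))=2+\tfrac12(A^2-|w|^2).
\]
Hence $|w|^2>6$. The minuscule weights have squared norm $j(n+1-j)/(n+1)$ for $A_n$, $1$ or $n/4$ for $D_n$, $4/3$ for $E_6$, and $3/2$ for $E_7$. Each is at most half the rank.

The intersection form on $\operatorname{NS}(\wS)/p$ factors through $H^1(\wS,\Omega^1)$, which has dimension $20$ \cite{RS}. So its rank is at most $20$, and $p$ divides the discriminant of $R$. As $p\ge11$, there are three possibilities.
\begin{itemize}
\item $R=A_{21}$. Then $|w|^2\le\frac{11}2$.
\item $R=2A_{10}\oplus A_1$. Then $|w|^2\le\frac{60}{11}+\frac12<6$.
\item $R=A_{p-1}\oplus R'$, where $R'$ has rank at most $11$ and discriminant prime to $p$. The form on $R/p$ has rank exactly $20$. So its radical, which is spanned by $\sum_{j=1}^{p-1}jE_j\in A_{p-1}$, lies in the radical of $\operatorname{NS}(\wS)/p$. Thus $p$ divides $\sum j\,D\cdot E_j$, and $w$ vanishes on $A_{p-1}$. Then $|w|^2\le\frac{11}2$.
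\end{itemize}
Each case contradicts $|w|^2>6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
The data and a log resolution descend to a finitely generated field, so we may assume that the field is $F$-finite. Scaling $\Theta$ slightly, assume $\floor\Theta=0$. Put $A=D-K_S-\Theta$ and $E=\floor\Delta$, and let $\Theta'$ be the part of $\Theta$ not supported on $E$. The group $H^2$ vanishes since $D-K_S$ is big.

Suppose a component $\Gamma$ of $\Theta'$ has $(A+\Theta')\cdot\Gamma\le0$. Then $\Gamma^2<0$, and $\Gamma$ has coefficient $b<1$ in $\Delta$. So there is a $(K_S+\Delta+\varepsilon\Gamma)$-negative contraction $q$ of $\Gamma$. We have
\[
D+b\Gamma\equiv(A+\Theta')-\bigl(\Delta-b\Gamma-(\Theta-\Theta')\bigr),
\]
so $(D+b\Gamma)\cdot\Gamma\le0$. Hence $D\ge\floor{q^*q_*D}$ and $q_*\cO(D)=\cO(q_*D)$. Relative vanishing for the klt pair $(S,\Theta)$ gives $R^1q_*\cO(D)=0$. So we may push all data forward by $q$. The divisor $A$ stays ample, $(S,\Delta-\varepsilon E)$ stays klt, and no component of $E$ is contracted.

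After finitely many steps $A+\Theta'$ is ample. It is integral outside $E$, and $H^1(S,\cO(D))$ is dual to $H^1(S,\cO(-A-\Theta'))$. If this group is nonzero, then $\Delta=0$ by Proposition~\ref{prop:reduce}. So $p>7$, and we contradict Proposition~\ref{prop:Ktrivial}.
\end{proof}

\subsection{Surfaces with a boundary curve in characteristic five}
Theorem~\ref{thm:dlt}(1) fails for $p=5$. The following substitute will suffice.

\begin{proposition}\label{prop:five}
Let $(S,\Delta)$ be a $\Q$-factorial lc surface pair over a perfect field of characteristic $5$, with $-(K_S+\Delta)$ nef. Let $\Sigma\le\Delta$ be a standard boundary with $E=\floor\Sigma\ne0$. If $A$ is adapted to $\Sigma$ and $K_S+\Sigma+A$ is big, then $A$ has no Tango function.
\end{proposition}
\begin{proof}
Suppose $f$ is one. An extremal ray on which $E$ is positive is $(K_S+\Delta-E)$-negative, so it can be contracted. Birational contractions of such rays preserve all hypotheses. So we may assume that $S$ is a Mori fiber space with $E$ relatively ample. If the base is a curve, the points of $\Sigma$ on the generic fiber have degree at most two, and we contradict Lemma~\ref{lem:curve}. So $\rho(S)=1$, and $-(K_S+\Sigma)$ is nef.

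Let $\nu\colon(T,\Sigma_T)\to(S,\Sigma)$ be a crepant dlt modification. For a component $C$ of $\floor{\Sigma_T}$ put $m_C=\max_g\ord_C(f-g^p)$, which is finite by excellence. Let $A_T$ have coefficient $m_C/p$ along each such $C$, and agree with $A$ elsewhere. Then $f$ is Tango for $A_T$, and $\nu_*A_T\ge A$. We claim
\begin{equation}\label{eq:boundary}
(K_T+\Sigma_T+A_T)\cdot C\le0 .
\end{equation}

By Theorem~\ref{thm:Freg}(2) and Lemma~\ref{lem:tango}(4), for each $y\in C$ there is $f_y\in\cO(-pA_T)_y$ congruent to $f$ modulo $K^p$. Let $t$ be a uniformizer along $C$. Put
\[
\bar f_y=(f_yt^{-m_C})|_C\ne0,\qquad A_C=\bigl(A_T-\tfrac{m_C}p\divi t\bigr)\big|_C.
\]
Then $\bar f_y\in\cO_C(-pA_C)_y$. If $p\nmid m_C$, the $\bar f_y$ all coincide, so $\deg A_C\le0$ and \eqref{eq:boundary} holds.

If $p\mid m_C$, the $\bar f_y$ are congruent modulo $p$-th powers. They are not $p$-th powers, by maximality of $m_C$. So $A_C$ has a Tango function. At a plt point of index $n$, the divisor $\Sigma_T-C$ has at most one branch, say of coefficient $1-1/r$. The different there is $1-1/(nr)$, and $nrA_C$ is integral. Thus $A_C$ is adapted to $\Diff_C(\Sigma_T-C)$, and Lemma~\ref{lem:curve} gives \eqref{eq:boundary}.

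The divisor $\nu^*E$ is supported on $\floor{\Sigma_T}$. So \eqref{eq:boundary} gives $(K_S+\Sigma+A)\cdot E\le0$. This is impossible, as both divisors are ample.
\end{proof}

\section{Kov\'acs vanishing and isolated centers}
We localize $X$ at $x$ and fix an MMP as in Theorem~\ref{thm:mmp}. The next lemma is the filtration argument of \cite{HW,BK,Arv}, also used in \cite[Proposition~3.5]{AB}.

\begin{lemma}\label{lem:filter}
Let $(V,\Delta_V)$ be dlt and $g\colon V\to Z$ projective. Let $H\ge0$ be supported on $\floor{\Delta_V}$, with $-H$ $g$-ample. Let $D_0$ be a Weil divisor and $0\le\Theta_0\le\Delta_V$. There is a descending chain of Weil divisors starting at $D_0$ with the following properties.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Each step passes from $D$ to $D-S$ for a component $S$ of $H$. For some $t\ge0$, the divisor $\Theta=\Theta_0+tH+D-D_0$ satisfies $S\le\Theta\le\Delta_V$. Moreover $t>0$ unless $S\le\Theta_0$.
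\item If the quotients $\cQ=\cO_V(D)/\cO_V(D-S)$ have no higher direct images, neither does $\cO_V(D_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $D=D_0$ and let $t$ increase from $0$. Whenever components of $H$ reach coefficient one in $\Theta$, subtract them from $D$ one at a time. Modulo Cartier multiples of $H$, only finitely many divisors $D$ occur. So Serre vanishing applies far enough down the chain.
\end{proof}

\begin{lemma}\label{lem:connected}
Suppose that $i=m$ or that $X$ is $\Q$-factorial. If a component $S$ of $\floor{\Delta_i}$ lies over $x$ and meets no other component, then $\Nklt(X,\Delta)\subseteq\{x\}$.
\end{lemma}
\begin{proof}
The exceptional locus of $V_i\to X$ is a divisor. So the fiber over $x$ lies in $\floor{\Delta_i}$. Being connected, it equals $S$. Every component of $\floor{\Delta_i}$ meets this fiber, so $\floor{\Delta_i}=S$. Finally, the image of $\floor{\Delta_i}$ contains $\Nklt(X,\Delta)$.
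\end{proof}

\subsection{Characteristic at least seven}
Write $g\colon(V,\Delta_V)\to(X,\Delta)$ for the crepant model $V_m$.

\begin{proposition}\label{prop:relative}
Assume \textnormal{(a)} or \textnormal{(b)} of Theorem~\ref{thm:main}. Let $D_0\sim_\Q K_V+\Theta_0$ be a Weil divisor, with $0\le\Theta_0\le\Delta_V$ and $\floor{\Theta_0}=0$. Then $R^ig_*\cO_V(D_0)=0$ for $i>0$.
\end{proposition}
\begin{proof}
Consider a step in Lemma~\ref{lem:filter}. We have $t>0$ and $D-K_V-\Theta\sim_\Q-tH$. The divisor $(D-S)+(\Delta_V-\Theta+S)$ is $\Q$-Cartier. By Theorem~\ref{thm:dlt}(2), $\cO_V(D-S)$ is Cohen--Macaulay and $S$ is normal. So \eqref{eq:restrict} gives $\cQ=\cO_S(D_S)$ with $D_S=\floor{D|_S}$. Put
\[
\Delta_S=\Diff_S(\Delta_V-S),\qquad\Theta_S=\Diff_S(\Theta-S)-\{D|_S\}.
\]
Since $\{D|_S\}\le\Diff_S(0)$, we have $0\le\Theta_S\le\Delta_S$. The pair $(S,\Delta_S)$ is dlt, and $D_S-K_S-\Theta_S\sim_\Q-tH|_S$ is $g$-ample.

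If $g(S)$ is a curve, shrink $\Theta_S$ slightly and apply relative vanishing for surfaces. If $g(S)=x$, then $K_S+\Delta_S\equiv0$ and $x\in\Nklt(X,\Delta)$. In case (b), Lemma~\ref{lem:connected} shows that $S$ meets another component of $\floor{\Delta_V}$. They meet in a curve because $S$ is $\Q$-Cartier, so $\floor{\Delta_S}\ne0$. Thus Theorem~\ref{thm:surface} applies in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textnormal{(a),(b)}]
By \eqref{eq:indep} we may take $\pi=gh$, where $h$ is a thrifty log resolution of $(V,\Delta_V)$. Then $B_\pi$ is the strict transform of $\floor{\Delta_V}$. Theorem~\ref{thm:dlt}(2) gives $Rh_*\cO_Y(-B_\pi)\simeq\cO_V(-\floor{\Delta_V})$. Apply Proposition~\ref{prop:relative} with $D_0=-\floor{\Delta_V}$ and $\Theta_0=\{\Delta_V\}$.
\end{proof}

\subsection{Characteristic five}
Here the inclusion \eqref{eq:restrict} may be strict. We control its cokernel with absolute integral closures, in the manner of \cite[\S7]{BMP}.

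\begin{proposition}\label{prop:relfive}
Let $(V,\Delta_V)$ be a $\Q$-factorial dlt threefold, $C=\floor{\Delta_V}$, and $B\le C$ reduced. Let $g\colon V\to Z$ be projective and birational, with $Z$ local with perfect residue field of characteristic $5$. Let $H$ be as in Lemma~\ref{lem:filter}, and suppose that each component $S$ of $H$ contracted to a point meets $C-S$. Assume one of the following.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $B=C$, and $K_V+\Delta_V$ is $g$-trivial.
\item $\rho(V/Z)=1$, $H$ is prime, and $-(K_V+\Delta_V)$ is $g$-ample.
\end{enumerate}
Then $R^ig_*\cO_V(-B)=0$ for $i>0$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:filter} with $D_0=-B$ and $\Theta_0=\Delta_V-B$, and consider one step. Write $\Theta=S+\Theta_C+\{\Delta_V\}$, with $\Theta_C$ supported on $C-S$. Choose $M\sim D-K_V-S$ not containing $S$. For $0<\varepsilon\ll1$, define $\Q$-divisors $A\le A'\le N$ on $T=S^\nu$ by
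\[
N=M|_T,\qquad A'=N-(1-\varepsilon)\Theta_C|_T,\qquad A=N-(1-\varepsilon)(\Theta-S)|_T.
\]
Put $\Delta_T=\Diff_T(\Delta_V-S)$ and $\Sigma=\Diff_T(C-S)$. The divisor $A$ is a small perturbation of $-(K_V+\Delta_V+tH)|_T$, so it is ample over $Z$. Since $\ceil N-N\le\Diff_T(0)$, we have $\ceil A=\ceil N$. The divisor $A'$ is adapted to the standard boundary $\Sigma$, and
\begin{equation}\label{eq:slack}
K_T+\Sigma+A'\sim_\Q(-tH+\varepsilon\Theta_C)|_T .
\end{equation}

\smallskip\noindent\emph{Step 1. Duality.}
By \eqref{eq:restrict}, the cokernel of $\cO_V(-M-S)\to\cO_V(-M)$ has finite colength in $\cO_T(-N)$. Dualizing gives
\[
0\to\cQ\to\cO_T(K_T+\ceil N)\to\cT\to0,
\]
with $\cT$ of finite length. By local duality, the Matlis dual $\cT_y^\vee$ is the image of $H^2_y(\cO_V(-M))$ in $H^2_y(\cO_T(-N))$. Since $M$ is $\Q$-Cartier, $H^2_y(V^+,\cO(-M))=0$ by Theorem~\ref{thm:plus}. Hence
\begin{equation}\label{eq:dies}
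\cT_y^\vee\ \text{ maps to zero in }\ H^2_y(T^+,\cO(-N)).
\end{equation}

Let $F\subseteq T$ be the closed fiber. The dual of $H^i(T,\cO(K_T+\ceil N))$ is $H_F^{2-i}(T,\cO(-N))$, so $H^2(\cQ)=0$. Suppose $H^1(\cQ)\ne0$. Then either $H^1_F(T,\cO(-N))\ne0$, or $\cT^\vee\to H^2_F(T,\cO(-N))$ is not injective. In both cases we get an open set $U\subseteq T$, the complement of finitely many closed points, and a class
\[
0\ne\eta\in H^1_F(U,\cO(-N))
\]
whose boundary in $\bigoplus_{y\notin U}H^2_y(\cO(-N))$ lies in $\cT^\vee$. Let $P$ be any big and semiample $\Q$-divisor with $A\le P\le N$. By \eqref{eq:dies}, the image of $\eta$ in $H^1_F(U^+,\cO(-P))$ comes from $H^1_F(T^+,\cO(-P))=0$. So this image is zero.

\smallskip\noindent\emph{Step 2. The case $\dim F\le1$.}
Take $P=A$. The group $H^1_F(U,\cO(-A))$ embeds in $\bigoplus K/\cO(-A)_\xi$, where $K$ is the function field of $T$ and $\xi$ runs over the generic points of curves in $F$. By normality this sum embeds in its analogue for $T^+$. So $\eta=0$, a contradiction.

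\smallskip\noindent\emph{Step 3. The case where $F=T$ and \eqref{eq:slack} is ample.}
Here $\floor\Sigma\ne0$, since $S$ meets $C-S$. Successively contract the curves on which $A'$ is nonpositive. Such a curve is a negative component of $A'-A$. It has coefficient less than one in $\Delta_T$, so it is contractible and does not lie in $\floor\Sigma$. We obtain $q\colon T\to T_1$ with $q_*A'$ ample. Put $P=q^*q_*A'$. By the negativity lemma, $A\le P\le A'$.

By Step 1, a cocycle for $\eta$ has the form $z_i-z_j$ with $z_i\in\cO_{U^+}(-P)$. For $\tau\in\operatorname{Aut}(\overline K/K)$, the differences $\tau z_i-z_i$ glue to a section of $\cO_{U^+}(-P)$. They vanish because $P$ is big. So $z_1$ is purely inseparable over $K$, and $z_1\notin K$ since $\eta\ne0$. Choose $e\ge0$ with $f=z_1^{p^{e+1}}\in K\setminus K^p$. Then $f$ is Tango for $p^eP$, hence for $p^eq_*A'$. The divisor $K_{T_1}+q_*\Sigma+p^eq_*A'$ is ample. This contradicts Proposition~\ref{prop:five}.

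\smallskip\noindent\emph{Step 4. The remaining case.}
Now $F=T$ and $t=0$. So (2) holds, $D=-B$, and $\Theta_C=C-B-S$. As $\rho(V/Z)=1$ and \eqref{eq:slack} is not ample, $\Theta_C$ is disjoint from $S$. The sheaf $\cQ\subset\cO_S$ is the ideal of the nonempty scheme $\Gamma=B\cap S$. Steps 1 and 3, applied to the first quotient for $B=0$, give $H^1(S,\cO_S)=0$. It remains to show $H^0(\cO_S)=H^0(\cO_\Gamma)$.

The preimage of $\Gamma$ in $T$ is $\floor\Sigma$. Along it, $(T,\ceil N-N)$ is strongly $F$-regular by Theorem~\ref{thm:Freg}(2), so $\cO_T(-N)\to\cO_{T^+}(-N)$ is pure. By \eqref{eq:dies}, $\cT$ vanishes along $\Gamma$, both for $D=0$ and for $D=-B$. Thus $S$ is normal along $\Gamma$, and $\Gamma$ is reduced.

Since $S$ is $\Q$-Cartier and regular in codimension one, it is geometrically unibranch by Grothendieck's connectedness theorem. So it is geometrically irreducible over $H^0(\cO_S)$. The curve $\Gamma$ supports an ample divisor, so it is geometrically connected. As $H^0(\cO_S)$ is a perfect field, $H^0(\cO_\Gamma)=H^0(\cO_S)$.
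\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textnormal{(c)}]
Choose a projective log resolution $\pi\colon Y\to X$ with morphisms $h_i\colon Y\to V_i$ for all $i$. Put $\mathcal L=\cO_Y(-B_\pi)$ and $B_i=h_{i*}B_\pi$. An lc place of $(X,\Delta)$ is an lc place of every $(V_i,\Delta_i)$. So each step of the MMP is an isomorphism at the generic point of its center, and that center lies in $B_i$. Hence $h_{i*}\mathcal L=\cO_{V_i}(-B_i)$.

We prove by induction on $i$ that $R^jh_{i*}\mathcal L=0$ for $j>0$. For $i=0$ this is \eqref{eq:indep}. Let $g\colon V_i\to Z$ be the next contraction, and let $H$ be a prime divisor, exceptional over $X$, that is negative on its ray. By Lemma~\ref{lem:connected}, Proposition~\ref{prop:relfive}(2) applies over each closed point of $Z$. So $R^j(gh_i)_*\mathcal L=0$ for $j>0$. This settles divisorial contractions.

Let $g^+\colon V_{i+1}\to Z$ be a flip. At the generic point of a flipped curve, $V_{i+1}$ is a rational surface singularity. This point is not the center of an lc place of $(X,\Delta)$. So there $B_{i+1}$ is empty or regular, and $B_\pi$ is its strict transform. Hence $R^jh_{i+1*}\mathcal L$ has finite support for $j>0$. The fibers of $g^+$ have dimension at most one, so $g^+_*R^jh_{i+1*}\mathcal L$ is a quotient of $R^j(gh_i)_*\mathcal L=0$. This completes the induction.

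Finally $B_m=\floor{\Delta_m}$, and Proposition~\ref{prop:relfive}(1) applies to $V_m\to X$.
\end{proof}

\subsection{Isolated log canonical centers}
\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Proposition~\ref{prop:relative} with $D_0=K_V$ gives $R^ig_*\omega_V=0$ for $i>0$. Since $V$ has rational singularities, \cite{CR} gives $R^i\pi_*\omega_Y=0$ for $i>0$. By duality, $H^i_{\pi^{-1}(x)}(Y,\cO_Y)=0$ for $i\le2$. The punctured spectrum $U$ of $X$ is klt of dimension two, so it has rational singularities. Therefore
\[
H^2_x(X,\cO_X)\simeq H^1(\pi^{-1}U,\cO_Y)\simeq H^1(Y,\cO_Y)\simeq H^1(B_\pi,\cO_{B_\pi}).
\]
The last isomorphism follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Counterexamples}
All our examples come from actions of $\alpha_p$ with one fixed point. Wild quotients were used to produce non-Cohen--Macaulay singularities by Totaro \cite{Tot}, and $\alpha_p$-quotients by Posva \cite{Pos}. The passage to cones follows \cite{CT,Ber}.

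\subsection{Characteristic at most seven}
Let $k=\overline{\mathbb F}_p$ and $\delta=x^2\partial_x+y^2\partial_y+z^2\partial_z$. Then $\delta^p=0$. For $p=2,3$, put $R'=k[x,y,z]$. For $p=5,7$, let $R'=k[e_1,e_2,e_3]$ be the ring of symmetric polynomials, on which
\[
\delta e_1=e_1^2-2e_2,\qquad\delta e_2=e_1e_2-3e_3,\qquad\delta e_3=e_1e_3.
\]
In both cases $\delta$ has degree one and vanishes only at the origin. Let $R=\ker\delta\subset R'$ and $S=\Proj R$. Let $\varphi\colon P=\Proj R'\to S$ be the quotient map. So $P$ is $\PP^2$ or $\PP(1,2,3)$. The map $U'\to U$ of punctured spectra is an $\alpha_p$-torsor, so $U$ is smooth.

The $\mathbb G_m$-stabilizer of a point of $U$ contains $\mu_p$ exactly when $\delta$ is proportional to the Euler field at its preimage. After scaling, this means $x,y,z\in\{0,1\}$ in the first case. In the second it means
\[
2e_2=e_1(e_1-1),\qquad3e_3=e_2(e_1-2),\qquad e_3(e_1-3)=0 .
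\]
These are finitely many orbits. So are the orbits with a stabilizer of order prime to $p$ and greater than one. Hence $U=\Spec_S\bigoplus_{m\in\Z}\cO_S(mA)$ for an ample Weil divisor $A$ with $\varphi^*A=\cO_P(1)$.

\begin{lemma}\label{lem:example}
We have $H^1(S,\cO_S(K_S+A))\ne0$ and $K_P\sim\varphi^*(K_S-(p-1)A)$.
\end{lemma}
\begin{proof}
On an invariant affine cover of $U'$, choose $z_i$ of degree $-1$ with $\delta z_i=1$. The $z_i-z_j$ form a cocycle in $\cO_S(-A)$. It is nontrivial because $R'$ has no nonzero element of degree $-1$. Serre duality gives the first claim. Off finitely many points, $P$ is the hypersurface in the proof of Lemma~\ref{lem:tango}(3), which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}\textnormal{(i),(ii)}]
Choose $h\in R'$ as in the table below. The components of $\divi h$ are $\delta$-stable, so $\divi h$ descends to an SNC divisor on $U$. Let $H\subset S$ be its image, and put $L=K_S+A+\frac12H$. Up to $\Q$-linear equivalence, Lemma~\ref{lem:example} gives
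\[
\begin{array}{c|c|c|c|c}
p&h&-K_S&H&L\\\hline
2&xyz&2A&3A&A/2\\
3&x&A&A&A/2\\
5&e_3&2A&3A&A/2\\
7&1&0&0&A
\end{array}
\]
So $L$ is ample and $-(K_S+\frac12H)\sim_\Q cL$, where $c=1$ for $p\le5$ and $c=0$ for $p=7$. Consider
\[
g\colon V=\Spec_S\bigoplus_{m\ge0}\cO_S(mL)\longrightarrow X=\Spec\bigoplus_{m\ge0}H^0(S,\cO_S(mL)).
\]
It contracts the zero section $S_0$ of $\rho\colon V\to S$ to the vertex.

Along any orbit in $U$ there are homogeneous local coordinates that include equations for the branches of $H$. So $S$ is formally toric at each point, with $K_S$, $A$ and $H$ represented by toric divisors. Hence $V$ is formally a simplicial toric variety, with $S_0$ a toric prime divisor. In particular, $(V,S_0)$ is plt. Moreover $K_V+S_0\sim_\Q\rho^*(K_S+\frac12H)$ and $S_0\sim_\Q-\rho^*L$. It follows that $K_X$ is $\Q$-Cartier and
\[
K_V+(1-c)S_0=g^*K_X .
\]
So $X$ is klt for $p\le5$. For $p=7$ it is log canonical, with $S_0$ as its only lc place.

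To get (i) for $p\le5$, choose a general $G\in|nL|$ with $n$ large and divisible. It avoids the singular points and is transverse to $H$. Then $S_0$ is the only lc place of the log canonical pair $(X,\frac1ng_*\rho^*G)$.

Both $R^1g_*\cO_V$ and $R^1g_*\cO_V(-S_0)$ have $H^1(S,\cO_S(K_S+A))\ne0$ as their piece of degree one. Take a log resolution $Y\to V$. The pushforward of $\cO_Y(-B_\pi)$ to $V$ is $\cO_V(-S_0)$ in (i) and $\cO_V$ in (ii). By the Leray spectral sequence, $R^1\pi_*\cO_Y(-B_\pi)$ is nonzero at the vertex.
\end{proof}

\subsection{An imperfect residue field in characteristic five}
\begin{proof}[Proof of Theorem~\ref{thm:examples}\textnormal{(iii)}]
Let $l=\overline{\mathbb F}_5(\sigma)$ and $R'=l[u,v,z]$. Consider
\[
\delta=v\,\partial_u+u^2\partial_v+z\,\partial_\sigma .
\]
The iterates of $\delta$ on $u$ are $v$, $u^2$, $2uv$, $2(v^2+u^3)$, $0$. So $\delta^5=0$. Put $X=\Spec(\ker\delta)$ and $B=\divi z$, and let $x$ be the image of the origin. The threefold $X$ is normal and $\Q$-factorial. The action is free away from the origin, so $X$ and $B$ are regular away from $x$. The normalization
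\[
B^\nu=\Spec l[u,v]^\delta=\Spec l[u^5,v^5,v^2+u^3]
\]
is a rational double point of type $E_8$.

Apply Theorem~\ref{thm:mmp} to $(X,B)$. By the negativity lemma, every exceptional divisor on $V_m$ has discrepancy at most $-1$. If there were any, one of them would meet the strict transform of $B$ in a curve. By adjunction $B^\nu$ would not be klt. So $V_m=X$, and $(X,B)$ is plt.

The function $\sigma$ on $B^\nu$ does not lift to $X$. Indeed, $\delta(\sigma+zg)=0$ would give $\delta g=-1$, whereas $\delta(R')\subseteq(u,v,z)$. So $B$ is not normal at $x$. As $B_\pi$ is the strict transform of $B$, the nonzero cokernel of $\cO_X\to\cO_{B^\nu}=\pi_*\cO_{B_\pi}$ embeds in $R^1\pi_*\cO_Y(-B_\pi)$.
\end{proof}

\end{document}
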